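\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Xk}{X_{\overline{\Bbbk}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
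\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Arbitrary nodal quartic threefolds]
{Birational automorphisms of arbitrary nodal quartic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to Mella and Shramov, the group of birational selfmaps of a factorial
nodal quartic threefold is generated by automorphisms and by involutions
centered in nodes and lines, with explicit relations. We show that this list of
generators is incomplete: a conic through five nodes gives one more involution.
For every nodal quartic, factorial or not, we find a finite presentation of the
group of birational selfmaps that take hyperplane sections to Cartier divisors.
We do this over any field of characteristic zero and equivariantly with respect
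to any finite group. If the invariant class group has rank one, the quartic is
equivariantly birationally rigid and there are no other equivariant selfmaps.
Finally, we prove that a complex nodal quartic is factorial if and only if its
group of birational selfmaps is countable.
\end{abstract}

\maketitle

\section{Introduction}

There are few Fano varieties for which the group of birational selfmaps is
infinite and has a known presentation. The model result is Manin's description
of this group for a minimal cubic surface~\cite[Chapter~V]{Manin}. It concerns a
surface that becomes rational over the algebraic closure: only the invariant
part of the Picard group is required to have rank one.

A smooth quartic threefold has no non-regular birational selfmaps~\cite{IM}.
A general quartic with one node was treated in~\cite{Pu89}.
Now let $X$ be a factorial nodal quartic. Mella~\cite{Mella} stated that $X$ is
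birationally rigid and that $\Bir(X)$ is generated by $\Aut(X)$ and involutions
$\tau_P$, $\tau_L$ centered in nodes and in lines through one or two nodes.
Shramov~\cite[Theorems~1.2 and~1.8]{Shramov} supplemented the argument and found
the relations between these generators. Later work deals with general members of
some families of factorial quartics with a double point of
rank~$3$ (see~\cite{Pu24,Pu25}), and with group actions on particular
non-factorial quartics, such as the Burkhardt quartic (see~\cite{CTZ}).

In this paper we remove the factoriality assumption and correct the list of
generators, which turns out to be incomplete even in the factorial case.

\begin{definition}
An \emph{admissible center} on a nodal quartic $X\subset\PP^4$ is one of the
following:
\begin{itemize}
\item a node;
\item a line in $X$ that contains exactly one or exactly two nodes;
\item a smooth conic in $X$ that contains exactly five nodes and whose plane is
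not contained in $X$.
\end{itemize}
A \emph{triple} is a set that consists either of three collinear nodes, or of a
line in $X$ containing exactly two nodes together with these nodes.
\end{definition}

Let $Z$ be an admissible center and $Y_Z\to X$ its extraction. In
section~\ref{s:generators} we construct a morphism $\varphi_Z$ of degree $2$
from $Y_Z$ to a weighted projective space. Its Galois involution is denoted by
$\tau_Z\in\Bir(X)$. We call $Z$ \emph{active} if $\varphi_Z$ contracts no
surface, and we call a triple active if all its members are. On a factorial
quartic, $Z$ is active exactly when $\tau_Z$ is not regular
(Lemma~\ref{l:regular}).

The involution centered in a conic $\Gamma$ is easy to describe. A general
hyperplane section through $\Gamma$ has a sixth singular point, which moves
along~$\Gamma$. On this section $\tau_\Gamma$ is the Galois involution of the
projection from the sixth point.

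Let $H$ be a hyperplane section of $X$. Denote by $\Bir_H(X)$ the set of all
$\chi\in\Bir(X)$ such that the linear system $\chi^{-1}_*|H|$ consists of
Cartier divisors. Our main result is the following.

\begin{theorem}\label{t:main}
Let $X$ be any complex nodal quartic threefold.

1. There are finitely many active centers on $X$. The group $W\subset\Bir(X)$
generated by the corresponding involutions has the defining relations
\begin{gather*}
\tau_Z^2=\id,\\
(\tau_{Z_1}\tau_{Z_2}\tau_{Z_3})^2=\id
\text{\ for active triples\ }\{Z_1,Z_2,Z_3\}.
\end{gather*}

2. The set $\Bir_H(X)$ is a group, and $\Bir_H(X)=W\rtimes\Aut(X)$.

3. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ is factorial;
\item[(b)] $\Bir(X)=W\rtimes\Aut(X)$;
\item[(c)] $\Bir(X)$ is finitely presented;
\item[(d)] $\Bir(X)$ is countable.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:conic}
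There are factorial quartics with exactly five nodes such that $\Bir(X)$ is not
generated by $\Aut(X)$ and the involutions centered in nodes and lines.
\end{corollary}

Thus \cite[Theorem~17]{Mella} and the second assertion
of~\cite[Theorem~1.2]{Shramov} have to be amended. For this reason we do not use
the classification of non-canonical centers given in these papers.

The first two parts of Theorem~\ref{t:main} are a special case of a result that
has the same scope as Manin's theorem. Let $X$ be a nodal quartic over a field
$\Bbbk$ of characteristic $0$, let $G\subset\Aut(X)$ be a finite group, and put
$\G=G\times\Gal(\overline{\Bbbk}/\Bbbk)$. A superscript $G$ will mark groups of
maps that are defined over $\Bbbk$ and commute with $G$. Let $\Omega$ be the set
of $\G$-orbits $O$ on $\Xk$ of the following two kinds:
\begin{itemize}
\item $O=\{Z\}$ for an invariant active center $Z$; we put $\tau_O=\tau_Z$;
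\item $O=\{P,Q\}$ for two nodes that belong to an active triple $\{P,Q,Z\}$; we
put $\tau_O=\tau_P\tau_Z\tau_Q$.
\end{itemize}

\begin{theorem}\label{t:G}
In the above notation the following assertions hold.

1. The group $W_\Omega$ generated by the maps $\tau_O$, $O\in\Omega$, has the
defining relations $\tau_O^2=\id$ and
$(\tau_{Z_1}\tau_{Z_2}\tau_{Z_3})^2=\id$, where $\{Z_1,Z_2,Z_3\}$ runs over the
active triples all of whose members are $\G$-invariant.

2. One has $\Bir_H^G(X)=W_\Omega\rtimes\Aut^G(X)$.

3. If $\rk\Cl(\Xk)^{\G}=1$, then $X$ is $G$-birationally rigid over $\Bbbk$, and
$$\Bir^G(X)=W_\Omega\rtimes\Aut^G(X).$$
In this case $X$ is $G$-birationally superrigid if and only if
$\Omega=\varnothing$.
\end{theorem}

For instance, $\Omega$ is empty if no $\G$-orbit of nodes has length $1$, $2$
or~$5$.

\begin{remark}
For trivial $G$, birational rigidity in part~3 is the assertion
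of~\cite[Theorem~5]{Mella}. A gap in its proof was addressed
in~\cite[\S9]{Shramov}, where the involutions centered in pairs of nodes were
introduced. Both treatments rely on the list of centers without conics. Note
also that by Theorem~\ref{t:G} the involutions centered in pairs cannot be
omitted from the generators over~$\Bbbk$.
\end{remark}

\begin{remark}
We do not describe the whole group $\Bir(X)$ for a non-factorial complex quartic.
For a general determinantal quartic it is the Cremona group of $\PP^3$. Still,
Theorem~\ref{t:G} gives the whole group for some real forms of such quartics
(Example~\ref{e:hermitian}).
\end{remark}

Here is the plan of the paper. Sections~\ref{s:notation}
and~\ref{s:prelim} fix the notation and recall the method of maximal
singularities. Section~\ref{s:aux} is devoted to extractions of curves and to
hyperplane sections. The involutions are constructed in
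section~\ref{s:generators}, and their action on linear systems is computed in
section~\ref{s:action}. In section~\ref{s:centers} we classify non-canonical
centers and their configurations. Theorem~\ref{t:G} and
Corollary~\ref{c:conic} are proved in section~\ref{s:fields}, and the proof of
Theorem~\ref{t:main} is completed in section~\ref{s:nonfactorial}.

\section{Notation and conventions}\label{s:notation}

Outside section~\ref{s:fields} we work over $\CC$. By the Lefschetz principle,
the results of sections~\ref{s:prelim}--\ref{s:centers} hold over any
algebraically closed field of characteristic~$0$.

The symbol $X$ stands for a quartic $\{F=0\}\subset\PP^4$ whose singularities
are ordinary double points (nodes). We have $K_X\sim-H$ and $\Pic(X)=\ZZ H$, and
every $\QQ$-Cartier Weil divisor on $X$ is Cartier. Linear spans are denoted by
angle brackets.

The symbol $\M$ stands for a linear system without fixed components that is
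contained in $|\mu H|$ for some $\mu\ge1$, and $D$ for a general member of~$\M$.
For an irreducible curve $C\subset X$ we put $\nu_C=\mult_CD$. For a point
$x\in X$ we let $\nu_x$ be the order of $D$ along the exceptional divisor of the
blow-up of $x$. In both cases we write
$$\delta_Z=\mu-\nu_Z,$$
and we call $Z$ \emph{maximal} if $\delta_Z<0$.

Let $x\in C$. If $X$ is smooth at $x$, then $\nu_x\ge\nu_C$. If $x$ is a node,
then $2\nu_x\ge\nu_C$, because the surface $D$ has multiplicity $2\nu_x$ at~$x$.
If $R$ is an effective $1$-cycle with no component in the base locus of $\M$,
then
\begin{equation}\label{eq:test}
\mu\deg R\ge\sum_x\nu_x\mult_xR.
\end{equation}

\section{Preliminaries on the method of maximal singularities}\label{s:prelim}

We need two local results.

\begin{theorem}[{see~\cite[Corollary~3.4 and Theorem~3.10]{Corti}}]
\label{t:corti}
Suppose that the pair $(X,\frac1\mu\M)$ is canonical in a punctured neighborhood
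of a point $x$, but not at $x$. If $x$ is smooth, then
$\mult_x(D_1\cdot D_2)>4\mu^2$ for general $D_1,D_2\in\M$. If $x$ is a node,
then $\nu_x>\mu$.
\end{theorem}

\begin{corollary}\label{c:exists}
If $(X,\frac1\mu\M)$ is not canonical, then there is a maximal node or a maximal
curve. A maximal curve has degree at most~$3$.
\end{corollary}
\begin{proof}
The pair is canonical at a general point of any curve that is not maximal. The
cycle $D_1\cdot D_2$ has degree $4\mu^2$ and contains a curve $C$ with
coefficient at least $\nu_C^2$. Now apply Theorem~\ref{t:corti}.
\end{proof}

Let $\Bbbk$, $G$ and $\G$ be as in the introduction, with
$\rk\Cl(\Xk)^\G=1$. Then $X$ is \emph{$G$-birationally rigid} if every
$G$-equivariant birational map from $X$ to a $G$-Mori fibration over $\Bbbk$
becomes an isomorphism after composition with an element of $\Bir^G(X)$. It is
\emph{$G$-birationally superrigid} if moreover $\Bir^G(X)=\Aut^G(X)$.

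The next lemma is the Noether--Fano inequality (cf.~\cite[Theorem~4.2]{Corti95}).
We recall the proof, since our setting is not quite the usual one.

\begin{lemma}\label{l:NF}
Let $\chi\colon X\dasharrow V$ be a birational map and $\M=\chi^{-1}_*\M_V$.
Assume one of the following:
\begin{itemize}
\item[(i)] $V=X$, $\M_V=|H|$ and $\chi\in\Bir_H(X)$;
\item[(ii)] $\rk\Cl(\Xk)^\G=1$, the map $\chi$ is a $G$-equivariant map over
$\Bbbk$ to a $G$-Mori fibration $\pi\colon V\to B$, and
$\M_V=|-mK_V+\pi^*A_B|$ is very ample, where $m>0$ and $A_B$ is an invariant
ample class on $B$.
\end{itemize}
If $(X,\frac1\mu\M)$ is canonical, then $\chi$ is an isomorphism.
\end{lemma}
\begin{proof}
Take a common (equivariant) resolution $p\colon U\to X$, $q\colon U\to V$, and
put $\Delta=K_V+\frac1\mu\M_V$. By assumption
$$q^*\Delta+K_{U/V}\sim_\QQ K_U+\tfrac1\mu\M_U\sim_\QQ N,$$
where $N$ is effective and $p$-exceptional. Hence $\Delta$ has Iitaka
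dimension~$0$. In case~(i) this gives $\mu=1$, so that $\chi$ is linear.

In case~(ii) the divisor $\Delta$ is negative on the fibers of $\pi$ if $\mu>m$,
is ample if $\mu<m$, and equals $\frac1m\pi^*A_B$ if $\mu=m$. So $\mu=m$, the
base $B$ is a point, and $N=K_{U/V}$. Since $V$ is terminal, every
$q$-exceptional divisor is $p$-exceptional. The invariant class groups of $X$
and $V$ have rank one, so $p$ and $q$ contract the same number of orbits of
divisors. Thus $\chi$ is an isomorphism in codimension one between Fano
varieties, and hence an isomorphism.
\end{proof}

\section{Auxiliary statements}\label{s:aux}

\begin{lemma}\label{l:basic}
The quartic $X$ is not covered by lines, and the group $\Aut(X)$ is finite.
\end{lemma}
\begin{proof}
On the blow-up of all nodes the strict transform of a line has anticanonical
degree at most $1$, while a general member of a covering family of rational
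curves has anticanonical degree at least $2$.

The group $\Aut(X)$ is linear. If it is infinite, there is a non-trivial relation
$\sum l_i\partial_iF=0$ with linear forms $l_i$. Choose coordinates so that
$X\cap\{x_0=0\}$ is smooth. Then $\partial_1F,\dots,\partial_4F$ form a regular
sequence, whence $l_0\ne0$. They define a scheme of length $81$ that is reduced
at the nodes. At its other points $\partial_0F\neq0$, so the rest of this scheme
lies in the hyperplane $l_0=0$ and has length at most $27$. Thus $X$ has at least
$54$ nodes. But a quartic threefold has at most $45$ nodes by~\cite{Varchenko}.
\end{proof}

In particular, $X$ contains only finitely many surfaces swept out by lines, and
only finitely many planes.

Let $C\subset X$ be a smooth rational curve of degree $d$ that contains exactly
$k$ nodes. The differential $dF|_C$ is a section of
$N^*_{C/\PP^4}\otimes\OO_{\PP^1}(4d)$. It vanishes only at the nodes, and its
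zeros are simple because the Hessian is non-degenerate there. So
\begin{equation}\label{eq:xi}
dF|_C=\ell_k\,\xi,
\end{equation}
where $\ell_k$ is a binary form of degree $k$ and $\xi$ is a nowhere vanishing
section of $N^*_{C/\PP^4}\otimes\OO_{\PP^1}(4d-k)$.

Near a node choose analytic coordinates with $C=\{x=y=z=0\}$ and
$dF|_C=t\,dz$. The Morse lemma in $x,y$ with parameters $z,t$ brings the equation
of $X$ to the form
\begin{equation}\label{eq:local}
xy+zt=0,\qquad C=\{x=y=z=0\}.
\end{equation}
The \emph{extraction} $f\colon Y\to X$ of $C$ is the blow-up of the algebra of
symbolic powers of the ideal of $C$. Over the smooth locus it is the usual
blow-up, and in the coordinates~\eqref{eq:local} it is the blow-up with weights
$(1,1,2)$ on $(x,y,z)$. Its exceptional divisor $E$ is irreducible. The fiber over
a node is the curve $\{xy=0\}\subset\PP(1,1,2)$. The only singularity of $Y$ on
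this fiber is the point $(0:0:1)$, of type $\frac12(1,1,1)$; we call it a
\emph{half-point}. The divisor $2E$ is Cartier, and
$$A=-K_Y=H-E$$
is $f$-ample. The local description also gives the following.

\begin{remark}\label{r:sections}
Generators of the ideal of $C$, viewed as sections of $\OO_Y(-E)$, vanish
simultaneously exactly at the half-points. So $eH-E$ is nef if this ideal is
generated by forms of degree at most $e$. A form $g$ that vanishes on $C$ and
satisfies $dg|_C=\lambda\xi$ has order at least $2$ along $E$. As a section of
$\OO_Y(-2E)$, it does not vanish at the half-points over those nodes where
$\lambda\ne0$.
\end{remark}

\begin{lemma}[{cf.~\cite[\S1]{Mella}}]\label{l:numbers}
One has $H^3=4$, $H^2E=0$, $HE^2=-d$ and $E^3=2-d-\frac k2$. Consequently,
$$A^3=2-2d+\tfrac k2,\qquad A^2E=2+d-\tfrac k2,\qquad HA^2=4-d.$$
\end{lemma}
\begin{proof}
Only $E^3$ needs a computation. The half-points are points of type $A_1$ on $E$,
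and the minimal resolution of $E$ is a ruled surface with $k$ degenerate fibers
of three components each. Hence
$8-2k=K_E^2=(2E-H)^2E=4E^3+4d$.
\end{proof}

\begin{remark}\label{r:cubic}
Let $L\subset X$ be a line with $k$ nodes. By~\eqref{eq:xi} and the Bertini
theorem, a general plane through $L$ cuts out $L+R$, where $R$ is a smooth cubic
that meets $L$ at the $k$ nodes and at $3-k$ distinct smooth points of $X$. We
call $R$ the \emph{residual cubic}.
\end{remark}

We turn to hyperplane sections through a plane, which were used in a similar way
in~\cite{Mella} and~\cite[\S\S4, 8]{Shramov}. Let $\Pi\not\subset X$ be a plane.
Write
$$B=X|_\Pi=\sum m_iC_i,\qquad d_i=\deg C_i.$$
We call $C_i$ \emph{simple} if $m_i=1$. Let $\Lambda\supset\Pi$ be a general
hyperplane, and put $S=X\cap\Lambda$.

Suppose that $m_i\ge2$ and that $C_i$ contains $k_i$ nodes. All tangent
hyperplanes to $X$ along $C_i$ contain $\Pi$. By~\eqref{eq:xi} they define a map
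of degree $3d_i-k_i$ from $C_i$ to the pencil of hyperplanes through $\Pi$. So
$\Lambda$ is tangent to $X$ at $3d_i-k_i$ distinct points of $C_i$, each of which
is a general point of $C_i$. We call them \emph{tangency points}. The
singularities of $S$ are the tangency points and the nodes of $X$ in $\Pi$. In
particular, $S$ is normal.

\begin{lemma}\label{l:duval}
Let $y\in\Sing S$ and $n_y=\mult_yB$. Then $y$ is a point of type $A_r$, and
$r=n_y-1$ if $n_y\le3$. On the minimal resolution the curves $C_i$ meet only the
first curve of the exceptional chain, with intersection number $\mult_yC_i$. The
last curve $\Theta_y$ of the chain has coefficient $1$ in the pull-back of $B$.
Moreover, on $S$ one has
\begin{equation}\label{eq:half}
C_i\cdot C_j\ge\tfrac12d_id_j\quad\text{for }i\ne j.
\end{equation}
\end{lemma}
\begin{proof}
Near $y$ the surface $S$ is given by $g(u,v)+zc(u,v,z)=0$, where $\Pi=\{z=0\}$
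and $\ord g=n_y$. At a tangency point, $g$ is a power of an equation of $C_i$ up
to a unit, and $c|_{C_i}$ has a simple zero.

If $n_y=2$, the quadratic part of the equation is non-degenerate. This is clear
for a tangency point. For a node it holds because $\Pi$ is not contained in the
tangent cone of $X$ and $\Lambda$ is general.

If $n_y\ge3$, the quadratic part is $zc_1$, where $z=c_1=0$ is a line not tangent
to $B$. Again this is clear for a tangency point, while for a node it is a general
line in $\Pi$ through $y$. So $y$ has type $A_r$ with $r\ge2$, and $r=2$ if
$n_y=3$. The blow-up of $y$ extracts the two ends of the chain and is smooth away
from their common point. The strict transform of $B$ meets only the end $z=0$ and
avoids this point. The function $z$ has order $1$ along the other end.

Finally, suppose that $C_i$ and $C_j$ have multiplicities $m$ and $m'$ at a common
point, and local intersection number $I\ge mm'$ in $\Pi$. This point contributes
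$I$ to $C_i\cdot C_j$ if it is smooth on $S$. Otherwise it contributes
$I-mm'+\frac r{r+1}mm'\ge\frac I2$. Summation gives~\eqref{eq:half}.
\end{proof}

\section{Generators and relations}\label{s:generators}

For an admissible center $Z$ we denote by $f\colon Y=Y_Z\to X$ its extraction
(the blow-up if $Z$ is a node), by $E$ the exceptional divisor, and put $A=H-E$.
In each case we construct a morphism
$\varphi_Z\colon Y\to\PP(w_0,\dots,w_3)$ by sections of the divisors $w_iA$
without common zeros. The numerical data, taken from Lemma~\ref{l:numbers} when
$Z$ is a curve, are as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c|c}
Z&\text{target}&A^3&A^2E&a_Z=2A^2E/A^3\\ \hline
\text{node}&\PP^3&2&2&2\\
\text{line, }k=1&\PP(1,1,1,4)&1/2&5/2&10\\
\text{line, }k=2&\PP(1,1,1,2)&1&2&4\\
\text{conic, }k=5&\PP(1,1,2,2)&1/2&3/2&6
\end{array}
\end{equation}
In all cases $\deg\varphi_Z=w_0w_1w_2w_3A^3=2$, which defines $\tau_Z$. For a node,
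$\varphi_Z$ is the projection from it. The constructions for lines are also known
(see~\cite{CPR,Mella}); we recall them to make it clear that no assumption on $X$
is needed.

\begin{example}
Let $L=\{x_2=x_3=x_4=0\}$ contain exactly two nodes. Then $\xi=dy|_L$ for some
quadratic form $y$ vanishing on $L$. By Remark~\ref{r:sections} the map
$\varphi_L=(x_2:x_3:x_4:y)$ is a morphism.
\end{example}

\begin{example}
Let the same line $L$ contain only the node $(1:0:0:0:0)$, and put
$I=(x_2,x_3,x_4)$. We can write
$$F=x_1u+x_0^2a+b,\qquad u=x_0^2l+x_1m+r,$$
where $l$ and $a$ are forms of degrees $1$ and $2$ in $x_2,x_3,x_4$, and $m\in I$,
$r\in I^2$, $b\in I^3$. Since $dF|_L=x_1du$, the form $u$ gives a section of
$\OO_Y(3H-2E)$ that does not vanish at the half-point. The quartic form $v=lu-am$
satisfies
$$x_0^2v=u^2-ur+mb-mF.$$
So $v$ gives a section of $\OO_Y(4A)$ that does not vanish at the half-point, and
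$\varphi_L=(x_2:x_3:x_4:v)$ is a morphism.
\end{example}

In both examples $\varphi_L$ maps the residual cubic $R$ two-to-one onto a ruling
of the cone $\PP(1,1,1,w_3)$. The fiber over the vertex consists of the nodes
on~$L$. So $\tau_L$ acts on $R$ by $x\mapsto P_1+P_2-x$ if $L$ contains two nodes
$P_1,P_2$, and by $x\mapsto2P-x$ if it contains one node $P$. These are the
involutions of~\cite[\S5]{Shramov}.

\begin{example}\label{e:conic}
Let $\Gamma$ be an admissible conic. We may assume that it is given by
$x_3=x_4=q=0$, where $q=x_0x_2-x_1^2$, and parametrize it by $(s^2:st:t^2)$. The
section of $X$ by the plane $\Pi=\ang\Gamma$ is singular at five points of
$\Gamma$, so it equals $2\Gamma$. Hence $\xi$ is a combination of $dx_3$ and $dx_4$
whose coefficients are linear forms in $s,t$ without common zeros. After a linear
change of $x_3,x_4$ we have $\xi=s\,dx_3+t\,dx_4$. Put
$$y_1=x_0x_3+x_1x_4,\qquad y_2=x_1x_3+x_2x_4,$$
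so that $dy_1|_\Gamma=s\xi$ and $dy_2|_\Gamma=t\xi$. Choose quadratic forms
$B_1,B_2$ such that $\ell_5=sB_1+tB_2$ on $\Gamma$. Then, after scaling $F$,
\begin{equation}\label{eq:conic}
F=q^2+y_1B_1+y_2B_2+x_3c_3+x_4c_4,
\end{equation}
where $c_3$ and $c_4$ are cubic forms vanishing on $\Gamma$.

We claim that $\varphi_\Gamma=(x_3:x_4:y_1:y_2)$ is a morphism on $Y$. By
Remark~\ref{r:sections} it is defined at the half-points. Read~\eqref{eq:conic} as
a relation between sections of $\OO_Y(4H-2E)$. At any other common zero of
$x_3,x_4,y_1,y_2$, the section $q$ of $\OO_Y(2H-E)$ would vanish too. This is
impossible, since $x_3,x_4,q$ generate the ideal of $\Gamma$.

The same four forms define a map $\PP^4\setminus\Pi\to\PP(1,1,2,2)$. The closure
of its fiber through a point $x$ is the line that joins $x$ to
$(x_4^2:-x_3x_4:x_3^2:0:0)$. The latter is the point of $\Gamma$ where the
hyperplane $\ang{\Pi,x}$ is tangent to $X$. This gives the description of
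$\tau_\Gamma$ from the introduction.
\end{example}

The geometric descriptions show that $\tau_Z$ depends only on $Z$. Therefore
\begin{equation}\label{eq:conj}
g\tau_Zg^{-1}=\tau_{g(Z)}
\end{equation}
for any automorphism $g$, and similarly for the Galois action.

\begin{example}\label{e:active}
Let $X$ be given by~\eqref{eq:conic} with general $B_1,B_2,c_3,c_4$. By the
Bertini theorem it is smooth outside $\Gamma$. On $\Gamma$ it is singular at the
five zeros of $\ell_5=sB_1+tB_2$. At such a point $\ell_5,q,x_3,x_4$ serve as local
coordinates, and the quadratic part of $F$ is
$$q^2+\ell_5(sx_3+tx_4)+q\,l(x_3,x_4)+a(x_3,x_4),$$
with $l$ linear and $a$ a general quadratic form. So $X$ has exactly five nodes.
It is factorial, as is any nodal quartic with at most eight nodes~\cite{Cheltsov}.

The conic $\Gamma$ is active. Indeed, the lines described in
Example~\ref{e:conic} form a three-dimensional family. To contain one of them
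imposes at least three conditions on $F$, since we may add to $F$ any multiple of
$x_3^2$ or $x_4^2$. So $X$ contains only finitely many of these lines, and
$\varphi_\Gamma$ contracts no surface other than possibly $E$. It does not contract
$E$, since $A^2E>0$.
\end{example}

\begin{example}[{see~\cite[\S5]{Shramov}}]\label{e:relation}
Let $\{Z_1,Z_2,Z_3\}$ be a triple, $L\subset X$ the line spanned by its members,
and $R$ the residual cubic. The three points $p_1,p_2,p_3$ of $R\cap L$ correspond
to the three members; if $Z_i=L$, then $p_i$ is the point that is not a node. For
$\{i,j,l\}=\{1,2,3\}$ the involution $\tau_{Z_i}$ acts on $R$ by
$x\mapsto p_j+p_l-x$. A product of three reflections is a reflection, so
\begin{equation}\label{eq:relation}
(\tau_{Z_1}\tau_{Z_2}\tau_{Z_3})^2=\id.
\end{equation}
Modulo $\tau_{Z_i}^2=\id$, this relation does not depend on the order of the $Z_i$.
\end{example}

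\begin{lemma}\label{l:finite}
There are only finitely many active centers.
\end{lemma}
\begin{proof}
It is enough to show the following: if an active line $L$ contains a single node
$P$, then only finitely many lines in $X$ pass through $P$.

Suppose that there are infinitely many such lines $L'$. Infinitely many of the
planes $\ang{L,L'}$ are then distinct and not contained in $X$, unless $L$ lies in
a plane contained in $X$. In the latter case the lines in that plane have
$A$-degree $0$, so $L$ is not active. In the former case each plane gives a
$1$-cycle $R$ on $Y$ cut out by two members of the net spanned by $x_2,x_3,x_4$.
These cycles have no common components, because the net has finite base locus.
Each $R$ contains $L'$, while $HR=3$ and $AR=\frac12$. Since $2A$ is nef and
Cartier, $R$ has a component of $A$-degree $0$. So $\varphi_L$ contracts infinitely
many curves, and hence a surface, a contradiction.
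\end{proof}

\section{Action of birational involutions}\label{s:action}

For a factorial quartic and non-Eckardt nodes and lines, the formulas below agree
with those of~\cite[\S6]{Shramov}. Our proofs do not use the class group of $X$.

\begin{lemma}\label{l:maxactive}
A maximal admissible center is active.
\end{lemma}
\begin{proof}
The strict transform of $D$ on $Y_Z$ is $D_Y\sim\mu A+\delta_ZE$. If $\varphi_Z$
contracts a surface, there is a curve $C\not\subset D_Y$ with $AC=0$. Since $A$ is
$f$-ample, $EC=HC>0$. Now $D_YC\ge0$ gives $\delta_Z\ge0$.
\end{proof}

\begin{lemma}\label{l:action}
Let $Z$ be an active center. Then $\M'=(\tau_Z)_*\M$ consists of Cartier divisors,
and its invariants satisfy
$$\mu'=\mu+a_Z\delta_Z,\qquad\delta'_Z=-\delta_Z.$$
If moreover $Z=Z_1$ belongs to a triple $\{Z_1,Z_2,Z_3\}$, then
$$\delta'_{Z_2}=\delta_{Z_1}+\delta_{Z_3},\qquad
\delta'_{Z_3}=\delta_{Z_1}+\delta_{Z_2}.$$
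\end{lemma}
\begin{proof}
As $\varphi_Z$ contracts no surface, $\tau_Z$ induces a map
$\sigma\colon Y\dasharrow Y$ that is an isomorphism in codimension one. Let $h$ be
an equation of the surface $\varphi_Z(E)$, and $a$ its degree. The divisor of
$\varphi_Z^*h$ is supported on $E\cup\sigma E$. Since $E$ is not proportional to
$A$, we have $\sigma E\ne E$, and this divisor is $E+\sigma E\sim aA$.
Intersecting with $A^2$, we get $a=a_Z$.

Let $g$ be a form of degree $\mu$ that cuts out $D$. Let $l$ be a general linear
form vanishing on $Z$, or on the line of the triple if a triple is given. It
defines a $\sigma$-invariant divisor $S_l\sim A$. The function
$\theta=\varphi_Z^*h/l^a$ is $\sigma$-invariant, and the divisor of $g/l^\mu$ on
$Y$ is $D_Y-\delta_ZE-\mu S_l$. So the function
\begin{equation}\label{eq:function}
\sigma^*(g/l^\mu)\cdot\theta^{\delta_Z}
\end{equation}
has the divisor $\sigma D_Y+\delta_ZE-(\mu+a\delta_Z)S_l$. This proves the first
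assertion. It also shows that~\eqref{eq:function} equals $g'/l^{\mu'}$, where $g'$
cuts out the strict transform $D'$ of $D$.

Now let a triple be given, and write $\delta_i=\delta_{Z_i}$. Blow up the nodes on
its line, and then the line itself. The projection from the line becomes an
elliptic fibration with general fiber $R$. The exceptional divisors $E_i$ over
$Z_i$ are rational sections that meet $R$ at the points $p_i$. By
Example~\ref{e:relation} the involution $\tau_{Z_1}$ interchanges the valuations
$E_2$ and $E_3$. We have $\ord_{E_i}(g/l^\mu)=-\delta_i$, so~\eqref{eq:function}
gives
$$\delta_2'=\delta_3+c\delta_1,\qquad\delta_3'=\delta_2+c\delta_1,$$
where $c=-\ord_{E_2}\theta=-\ord_{E_3}\theta$ does not depend on $\M$. The strict
transform of $D$ has degree $\delta_1+\delta_2+\delta_3$ on $R$, and this degree is
preserved by $\tau_{Z_1}$. Taking $\M=|H|$, we find $c=1$.
\end{proof}

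Note that~\eqref{eq:test}, applied to the residual cubic, gives
\begin{equation}\label{eq:sum}
\delta_{Z_1}+\delta_{Z_2}+\delta_{Z_3}\ge0\quad\text{for every triple}.
\end{equation}

\begin{corollary}\label{c:hexagon}
Let $\{Z_1,Z_2,Z_3\}$ be an active triple. Apply to $\M$ successively
$\tau_{Z_1}$, $\tau_{Z_3}$ and $\tau_{Z_2}$. Then the increments of $\mu$ are
$$a_{Z_1}\delta_{Z_1},\qquad a_{Z_3}(\delta_{Z_1}+\delta_{Z_2}),\qquad
a_{Z_2}\delta_{Z_2},$$
and in the end $\delta_{Z_2}$ is replaced by $-\delta_{Z_2}$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{l:action} three times.
\end{proof}

\begin{lemma}\label{l:regular}
If $X$ is factorial, then an admissible center $Z$ is active if and only if
$\tau_Z$ is not regular.
\end{lemma}
\begin{proof}
If $Z$ is active, then $\tau_Z$ takes $|H|$ to a system with $\mu=1+a_Z$, so it is
not regular. Suppose that $Z$ is not active. The variety $Y$ is terminal and
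$\QQ$-factorial of Picard rank~$2$. The first map $g\colon Y\to Y'$ in the Stein
factorization of $\varphi_Z$ is a crepant extremal contraction of a prime divisor
$E'$. This is the only exceptional divisor over $Y'$ with discrepancy $0$. So the
Galois involution of $Y'$ lifts to
$Y=\operatorname{Proj}\bigoplus_{m\ge 0} g_*\OO_Y(-mE')$. It preserves both
extremal rays and therefore descends to $X$.
\end{proof}

\section{Non-canonical centers}\label{s:centers}

The goal of this section is to prove three propositions. The last two extend the
results of~\cite[\S8]{Shramov}.

\begin{proposition}\label{p:one}
Every maximal curve is an admissible center.
\end{proposition}

\begin{proposition}\label{p:two}
Let $Z\ne Z'$ be admissible centers such that $\delta_Z\le0$,
$\delta_{Z'}\le0$ and $\delta_Z+\delta_{Z'}<0$. Then they belong to a common
triple.
\end{proposition}

\begin{proposition}\label{p:three}
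Let three distinct admissible centers have $\delta\le0$, and let any two of them
belong to a common triple. Then none of them is maximal.
\end{proposition}

We begin with three direct estimates.

\begin{lemma}\label{l:inplane}
A maximal node or curve does not lie in a plane contained in~$X$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:test} to a general line in the plane that meets the node or the
curve.
\end{proof}

\begin{lemma}\label{l:twopoints}
Let $x\ne y$ be singular points of a hyperplane section of $X$, and suppose that
$\ang{x,y}\not\subset X$. Then $\delta_x+\delta_y\ge0$.
\end{lemma}
\begin{proof}
The planes through $x$ and $y$ in this hyperplane cut out a pencil of quartic
curves that are singular at $x$ and $y$ and have no common component.
Apply~\eqref{eq:test}.
\end{proof}

\begin{lemma}\label{l:tangent}
Let $C$ be a line, a smooth conic or a twisted cubic. If a hyperplane is tangent
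to $X$ along $C$, then $C$ is not maximal. In particular, a line with three nodes
and a conic with six nodes are not maximal.
\end{lemma}
\begin{proof}
By~\eqref{eq:xi} we have $k=3d$. The class $H-2E$ on the extraction of $C$ is
effective. The class $eH-E$ is nef, where $e=1$ for a line and $e=2$ otherwise. So
$$0\le(eH-E)(H-2E)(\mu H-\nu_CE).$$
By Lemma~\ref{l:numbers} the right hand side equals $2\mu-2\nu_C$, $4\mu-4\nu_C$
and $2\mu-4\nu_C$ for $d=1,2,3$, respectively. Hence $\nu_C\le\mu$.

If $d\le2$ and $k=3d$, then $\xi$ is a section of $N^*_{C/\PP^4}(H)$, and every
such section is the differential of a linear form. This gives the last assertion.
\end{proof}

The next lemma treats all the remaining planar configurations. It takes the place
of the analysis of Dynkin diagrams in~\cite[\S8]{Shramov}.

\begin{lemma}\label{l:plane}
Let $\Pi\not\subset X$, $B$ and $S$ be as in section~\ref{s:aux}. Consider one of
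the following collections:
\begin{itemize}
\item[(i)] simple components of $B$ of total degree at least $2$;
\item[(ii)] a line $L$ that is a simple component of $B$, and a point
$y\in\Sing S\setminus L$;
\item[(iii)] non-collinear nodes $P_1,P_2,P_3$ such that
$B=L_{12}+L_{13}+L_{23}+L_4$, where $L_{ij}=\ang{P_i,P_j}$ and the line $L_4$
contains no $P_i$.
\end{itemize}
If $\delta\le0$ for all members of the collection, then $\delta=0$ for all of them.
\end{lemma}
\begin{proof}
Let $T$ be the set of points in the collection. For $y\in T$ we have $n_y\le3$.
Let $S'\to S$ be the partial resolution that extracts exactly the curves
$\Theta_y$, $y\in T$. We compute on $S'$, keeping the notation $C_i$ for strict
transforms. By Lemma~\ref{l:duval},
$$H\sim\sum m_iC_i+\sum_{y\in T}\Theta_y,\qquad
C_i\cdot\Theta_y=\frac{\mult_yC_i}{n_y-1}.$$
Inequality~\eqref{eq:half} remains valid on $S'$ if one of the two curves
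avoids~$T$.

Write the pull-back of $D$ as $N+\sum\gamma_iC_i+\sum\gamma_y\Theta_y$, where $N$
is effective and contains none of the curves $C_i$, $\Theta_y$. Put
$b_i=\mu-\gamma_i/m_i$ and $b_y=\mu-\gamma_y$. Then
$$N\equiv\sum m_ib_iC_i+\sum b_y\Theta_y.$$
Here $b_y\le\delta_y$, and $b_i\le\delta_{C_i}$ if $C_i$ is simple. The inequality
$N\cdot C_i\ge0$ takes the form
\begin{equation}\label{eq:star}
d_ib_i\ge\sum_{j\ne i}m_j(C_i\cdot C_j)(b_i-b_j)
+\sum_{y\in T}(C_i\cdot\Theta_y)(b_i-b_y).
\end{equation}
Suppose that some member of the collection has $\delta<0$. Then $b=\max_ib_i$ is
positive, for otherwise a non-zero effective divisor would be numerically trivial.
Let $C$ be a component where the maximum is attained, and $d=\deg C$. The curve
$C$ is not in the collection, and all summands in its
inequality~\eqref{eq:star} are non-negative.

\emph{Case} (i). By~\eqref{eq:half}, the summands that come from the collection
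add up to more than $db$. This is a contradiction.

\emph{Case} (ii). If $C\cdot\Theta_y\ge d/2$, then~\eqref{eq:star} gives
$$db\ge\tfrac d2(b-b_L)+\tfrac d2(b-b_y)>db.$$
The cubic $B-L$ is singular at $y$. So $C\cdot\Theta_y\ge d/2$ holds if $C$ is a
cubic, a conic, or a line through $y$. It remains to consider
$B=L+C+L_1+L_2$, where $y\notin C$ and $L_1,L_2$ are lines through $y$, possibly
equal. Then $n_y=2$, and $L_1$ and $L_2$ are disjoint on $S'$ if they are distinct.

Let $b_1,b_2$ be the numbers attached to $L_1,L_2$, and put
$J_i=(L_i\cdot C)(b-b_i)$. From~\eqref{eq:half}, and from~\eqref{eq:star} for
$L_i$, we get
$$J_i\ge\tfrac12(b-b_i),\qquad J_i\ge(L_i\cdot L)(b_i-b_L)-b_y.$$
Hence $J_i>b/4$: use the first inequality if $b_i<b/2$, and the second one
otherwise. Now~\eqref{eq:star} for $C$ gives
$b\ge\frac12(b-b_L)+J_1+J_2>b$, a contradiction.

\emph{Case} (iii). Here $n_{P_i}=2$, and the lines $L_{ij}$ are disjoint on $S'$.
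Put $J_{ij}=(L_{ij}\cdot L_4)(b_4-b_{ij})$. Inequality~\eqref{eq:star} for $L_{ij}$
reads
$$J_{ij}\ge b_{ij}-b_{P_i}-b_{P_j}.$$
This rules out $b_{ij}=b$. So $b_4=b$ and $2J_{ij}\ge b-b_{ij}$, whence
$3J_{ij}\ge b-b_{P_i}-b_{P_j}$. Thus $J_{12}+J_{13}+J_{23}>b$, contrary
to~\eqref{eq:star} for $L_4$.
\end{proof}

In the following lemma, the bound $k\le7$ and the use of a tangent quadric cone
come from Step~2 in the proof of~\cite[Theorem~18]{Mella}.

\begin{lemma}\label{l:cubic}
A twisted cubic $C$ is not maximal.
\end{lemma}
\begin{proof}
Suppose that $\nu=\nu_C>\mu$, and let $\Lambda=\ang C=\{x_4=0\}$. We have
$$N^*_{C/\PP^4}=N^*_{C/\Lambda}\oplus\OO_{\PP^1}(-3),\qquad
N^*_{C/\Lambda}=\OO_{\PP^1}(-5)\otimes\CC^2.$$
By Lemma~\ref{l:tangent} the component of $dF|_C$ in
$\OO_{\PP^1}(7)\otimes\CC^2$ is non-zero, so $k\le7$. Since $2H-E$ is nef,
$$0\le(2H-E)(\mu H-\nu E)^2=8\mu^2-6\mu\nu-(5-\tfrac k2)\nu^2.$$
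Therefore $k=7$, and $\xi=(v,w)$ with $0\ne v\in\CC^2$ and
$w\in H^0(\OO_{\PP^1}(2))$.

The quadratic forms on $\Lambda$ that vanish on $C$ make up a three-dimensional
space. Taking differentials embeds it into the four-dimensional space
$H^0(\OO_{\PP^1}(1))\otimes\CC^2$. So one of them, say $Q$, satisfies
$dQ|_C=\lambda v$ with $\lambda\ne0$. Choose a linear form $l$ with
$l|_C=\lambda w$, and put $T=Q+x_4l$. Then $dT|_C=\lambda\xi$. Thus $x_4$ and $T$
define effective divisors $S_Y\sim A$ and $T_Y\sim2A$ on $Y$.

The quadric $\{Q=0\}\subset\Lambda$ is irreducible. It is not contained in $X$, as
one sees by applying~\eqref{eq:test} to its rulings. Also $E\not\subset S_Y$. So
$\Delta=S_Y\cdot T_Y$ is an effective integral $1$-cycle, with
$$H\Delta=2,\qquad A\Delta=-1.$$

We claim that $f$ contracts no component of $\Delta$. At the points of $C$ other
than nodes the surface $X\cap\Lambda$ is smooth, so $S_Y$ does not contain the
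fiber. At a node use the coordinates~\eqref{eq:local}. The linear part of $x_4$ is
$\alpha x+\beta y+\gamma z$, and $(\alpha,\beta)\ne0$ because $v\ne0$. Suppose that
$S_Y$ and $T_Y$ both contain the component $\{x=0\}$ of the fiber. Then $\beta=0$,
and the expansion of $T$ contains neither $z$ nor $y^2$. Since $T$ has weight at
least $2$, it has no linear part, and its quadratic part lies in the ideal $(x,z)$.
So $Q$ is singular at this point, and its quadratic part is divisible by $z$. This
contradicts the irreducibility of $Q$ and proves the claim.

Hence $\Delta$ has irreducible support or consists of two lines. A line has
$A$-degree at least $-1$, since $H+A$ is nef. In both cases every component of
$\Delta$ has non-positive $A$-degree.

Let $\widetilde S$ be a resolution of a component of $S_Y$, and
$\widetilde\Delta\sim2A$ the pull-back of $T_Y$ to it. We have shown that
$\widetilde\Delta$ meets each of its components non-positively. On the other hand,
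$\nu A\sim D_Y+(\nu-\mu)H$, so $\widetilde\Delta$ is big. The positive part
$\Delta^+$ of its Zariski decomposition is effective, is supported on
$\widetilde\Delta$, and satisfies
$\widetilde\Delta\cdot\Delta^+=(\Delta^+)^2>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}]
By Corollary~\ref{c:exists} and Lemma~\ref{l:cubic}, a maximal curve $C$ is a plane
curve of degree at most $3$. A line without nodes is excluded by
applying~\eqref{eq:test} to the residual cubic, and a line with three nodes by
Lemma~\ref{l:tangent}.

Let $\deg C\ge2$. The plane of $C$ is not contained in $X$ by
Lemma~\ref{l:inplane}, and $C$ is not a simple component of the plane section by
Lemma~\ref{l:plane}(i). So $C$ is a conic, and the plane section is $2C$. We have
$k\le6$, and $k\ne6$ by Lemma~\ref{l:tangent}. If $k\le4$, there are two tangency
points on $C$, contrary to Lemma~\ref{l:twopoints}. So $k=5$.
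\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
We go through the possible pairs.

\emph{Two nodes.} By Lemma~\ref{l:twopoints} they span a line in $X$, so they
belong to a triple.

\emph{Two conics.} This is impossible, since
$4\mu^2=\deg(D_1\cdot D_2)\ge2\nu_Z^2+2\nu_{Z'}^2$.

\emph{A conic $\Gamma$ and a node $P$.} If $P\in\ang\Gamma$, then $P\in\Gamma$, and
Lemma~\ref{l:twopoints} for $P$ and a tangency point gives a contradiction.
Otherwise take a general plane through $P$ in the hyperplane $\ang{\Gamma,P}$. It
cuts out a quartic curve that is singular at $P$ and meets $\Gamma$ at two smooth
points of $X$. So~\eqref{eq:test} gives $4\mu\ge2\nu_P+2\nu_\Gamma$, a
contradiction.

\emph{A line $L$ and a curve $Z'$ not coplanar with it.} This includes the case
when $Z'$ is a conic, because the plane of an admissible conic contains no line
of~$X$. Let $x\in Z'$ be a general point. The plane $\ang{L,x}$ varies with $x$. As
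in the proof of Lemma~\ref{l:finite}, it gives a cycle $R\equiv A^2$ on $Y_L$ that
passes through $x$ and has no component in $D_Y$. By~\eqref{eq:table},
$$\nu_{Z'}\le D_Y\cdot R=\mu A^3+\delta_LA^2E\le\mu+2\delta_L.$$
So $\delta_{Z'}+2\delta_L\ge0$, a contradiction.

\emph{A line $L$ and a node $P\in L$.} If $P$ is the only node on $L$, the residual
cubic gives $3\mu\ge\nu_P+2\nu_L$, a contradiction. Otherwise $L$ and $P$ belong to
a triple.

\emph{A line and either a coplanar line or a node outside it.} The two centers span
a plane $\Pi$, and $\Pi\not\subset X$ by Lemma~\ref{l:inplane}. If a center is a
multiple component of $X|_\Pi$, replace it by a tangency point on it. Such a point
exists because $k\le2$, and this replacement does not increase $\delta$. We are left
with two simple lines, or a simple line and a singular point of $S$ outside it, or
two singular points of $S$. In the last case one of the points is a general point of
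a line that does not contain the other one, so they do not span a line in $X$. The
three cases contradict Lemma~\ref{l:plane}(i), Lemma~\ref{l:plane}(ii) and
Lemma~\ref{l:twopoints}, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
If one of the centers is a line, or if they are collinear nodes, then they form a
triple, and we apply~\eqref{eq:sum}. Otherwise they are non-collinear nodes
$P_1,P_2,P_3$, and the lines $L_{ij}=\ang{P_i,P_j}$ lie in $X$.

Suppose that $P_1$ is maximal. Then it is active, and the plane
$\Pi=\ang{P_1,P_2,P_3}$ is not contained in $X$. For $j=2,3$ let $T_j$ be the third
member of the triple that contains $P_1$ and $P_j$. By Lemma~\ref{l:action} both
$T_2$ and $T_3$ are maximal for $(\tau_{P_1})_*\M$. By Proposition~\ref{p:two} they
belong to a common triple. Since $L_{12}\cap L_{13}=\{P_1\}$, this is possible only
if they are nodes that span a line $L_4\subset X$. This line lies in $\Pi$ and
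contains no $P_i$, contrary to Lemma~\ref{l:plane}(iii).
\end{proof}

\section{Algebraically non-closed fields and group actions}\label{s:fields}

We use the notation of Theorem~\ref{t:G}. All linear systems in this section are
$\G$-invariant.

Any two members of a triple determine the third one. So if $\{P,Q\}\in\Omega$, the
third member of its triple is invariant. By~\eqref{eq:conj}
and~\eqref{eq:relation}, every $\tau_O$ is a well defined involution in
$\Bir^G(X)$. The members of $O$ have a common value $\delta_O$ of $\delta$. By
Lemma~\ref{l:action} and Corollary~\ref{c:hexagon}, the involution $\tau_O$ acts by
\begin{equation}\label{eq:orbit}
\mu'=\mu+a_O\delta_O,\qquad\delta_O'=-\delta_O,
\end{equation}
with a constant $a_O>0$.

\begin{lemma}\label{l:untwist}
For every $\M$ there is $w\in W_\Omega$ such that the system
$\M'=w_*\M\subset|\mu'H|$ gives a canonical pair $(X,\frac1{\mu'}\M')$.
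\end{lemma}
\begin{proof}
Suppose that $(X,\frac1\mu\M)$ is not canonical. The set of maximal nodes and
curves is invariant, and it is non-empty by Corollary~\ref{c:exists}. It consists of
active centers by Proposition~\ref{p:one} and Lemma~\ref{l:maxactive}. It has at
most two elements by Propositions~\ref{p:two} and~\ref{p:three}.

If it is an orbit of length two, it consists of two nodes $P,Q$ of a triple. The
third member of this triple is maximal for $(\tau_P)_*\M$, and so is active. Thus in
any case $\delta_O<0$ for some $O\in\Omega$. By~\eqref{eq:orbit} the involution
$\tau_O$ decreases $\mu$, and we conclude by induction.
\end{proof}

Let $\widetilde W$ be the abstract group with generators $s_O$, $O\in\Omega$, and
the relations listed in Theorem~\ref{t:G}. It maps onto $W_\Omega$. For
$w\in\widetilde W$ let $\mu(w)$ and $\delta_O(w)$ be the invariants of the system
$w_*|H|$. The next argument follows the classical scheme
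of~\cite[Chapter~V, \S7]{Manin}.

\begin{lemma}\label{l:peak}
If $w\in\widetilde W$ and $w\ne1$, then $\mu(w)>1$.
\end{lemma}
\begin{proof}
Define \emph{good} elements recursively: $1$ is good, and $s_Ow$ is good if $w$ is
good and $\mu(s_Ow)>\mu(w)$. It suffices to show that all elements are good. We
prove by induction on $\mu(w)$ that if $w$ is good, then so is $s_Ow$ for every $O$.

If $\delta_O(w)>0$, this follows from~\eqref{eq:orbit}. Let $\delta_O(w)\le0$. Then
$w\ne1$, so there is $O_1\in\Omega$ such that $\delta_{O_1}(w)<0$ and $s_{O_1}w$ is
good. We may assume that $O_1\ne O$. By Proposition~\ref{p:two} and the definition
of $\Omega$, any two members of $O_1\cup O$ belong to a common triple. By
Proposition~\ref{p:three} we have $O_1=\{Z_1\}$ and $O=\{Z_2\}$.

The third member $Z_3$ of their triple is invariant. It is active, since it is
maximal for $(s_{O_1}w)_*|H|$. So the corresponding generators satisfy
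$s_1s_2s_3=s_3s_2s_1$. Consider the sequence
$$s_1w,\quad s_3s_1w,\quad s_2s_3s_1w,\quad s_1s_2s_3s_1w=s_3s_2w,\quad s_2w.$$
Each term is obtained from the previous one by multiplication by a generator. By
Corollary~\ref{c:hexagon}, applied to both orderings of $Z_1$ and $Z_2$, the first
four terms have $\mu<\mu(w)$. The first term is good. Applying the induction
hypothesis four times, we see that $s_2w$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:G}]
By Lemma~\ref{l:peak} no non-trivial element of $\widetilde W$ maps to an
automorphism of $X$. So $\widetilde W\simeq W_\Omega$, and
$W_\Omega\cap\Aut^G(X)$ is trivial. The group $\Aut^G(X)$ normalizes $W_\Omega$
by~\eqref{eq:conj}. Their product is contained in $\Bir^G_H(X)$ by
Lemma~\ref{l:action}. Conversely, let $\chi\in\Bir^G_H(X)$, and apply
Lemma~\ref{l:untwist} to $\chi_*^{-1}|H|$. Then $\chi w^{-1}$ is an automorphism by
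Lemma~\ref{l:NF}(i). This proves parts~1 and~2.

If $\rk\Cl(\Xk)^\G=1$, then every invariant divisor class is Cartier. Hence
$\Bir^G(X)=\Bir^G_H(X)$, and rigidity follows from Lemmas~\ref{l:untwist}
and~\ref{l:NF}(ii). Finally, $W_\Omega$ is trivial exactly when $\Omega$ is empty.
\end{proof}

Taking $\Bbbk=\CC$ and trivial $G$, and using Lemma~\ref{l:finite}, we obtain
parts~1 and~2 of Theorem~\ref{t:main}.

\begin{proof}[Proof of Corollary~\ref{c:conic}]
Take $X$ from Example~\ref{e:active}. It is factorial, so
$\Bir(X)=W\rtimes\Aut(X)$. No conic belongs to a triple. Hence there is a surjection
$\Bir(X)\to\ZZ/2\ZZ$ that counts the involutions centered in active conics. Its
kernel contains $\Aut(X)$ and all $\tau_P$ and $\tau_L$; for the centers that are
not active this follows from Lemma~\ref{l:regular}.
\end{proof}

Explicitly, on this quartic the system $(\tau_\Gamma)_*|H|\subset|7H|$ has
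multiplicity $8$ along~$\Gamma$.

\begin{example}\label{e:hermitian}
Let $X=\{\det(\sum x_iM_i)=0\}$, where $M_0,\dots,M_4$ are general Hermitian
$4\times4$ matrices. This is a real quartic. Hermitian matrices are Zariski dense
among complex ones, so $X_\CC$ is a general determinantal quartic, which is nodal
and rational (see~\cite{Mella}). It has a small resolution cut out in
$\PP^4\times\PP^3$ by four divisors of bidegree $(1,1)$. Hence $\Cl(X_\CC)$ has a
basis $H,H'$, where $H'$ comes from $\PP^3$. Complex conjugation interchanges the
kernels of the matrix and of its transpose, so it takes $H'$ to $3H-H'$. Thus the
invariant class group has rank one, and Theorem~\ref{t:G} gives a finite
presentation of the group of all real birational selfmaps of $X$.
\end{example}

\section{Non-factorial quartics}\label{s:nonfactorial}

In part~3 of Theorem~\ref{t:main}, the implications
(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) follow from parts~1 and~2 and
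Lemma~\ref{l:basic}. It remains to prove (d)$\Rightarrow$(a). So in this section we
\emph{assume that $X$ is not factorial and that $\Bir(X)$ is countable}. We will
show that $X$ then has too few lines. Note that $\rk\Cl(X)\ge2$.

\begin{lemma}\label{l:fibrations}
The quartic $X$ is not birational to a conic bundle. The form $F$ cannot be written
as $f_1g_1+f_2g_2$ with $\deg f_1=\deg f_2\in\{1,2\}$. In particular, $X$ contains
no planes.
\end{lemma}
\begin{proof}
A smooth conic over the function field of a complex surface has uncountably many
automorphisms. This gives the first assertion.

Let $F=f_1g_1+f_2g_2$. The common zeros of the four forms are nodes, and these forms
are local coordinates there. The equations $f_1=\lambda f_2$, $g_2=-\lambda g_1$
define a subvariety of $X\times\PP^1$. It is a small resolution over these nodes and
is isomorphic to $X$ elsewhere. So its generic fiber over $\PP^1$ is a smooth del
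Pezzo surface of degree $3$ or $4$ over $K=\CC(\lambda)$.

This surface has a $K$-point, since $K$ is a $C_1$-field. Therefore it is
unirational over $K$ (see~\cite[Chapter~IV]{Manin} and~\cite{Kollar}). Blowing up a
general $K$-point if the degree is $4$, we get a smooth cubic surface with
uncountably many $K$-points. The projections from these points give pairwise
distinct involutions in $\Bir(X)$, a contradiction.
\end{proof}

The scheme $\mathcal F$ of lines in $X$ is the zero scheme of a section of
$\mathrm{Sym}^4U^*$ on the Grassmannian $\mathrm{Gr}(2,5)$, where $U$ is the
tautological bundle. Since $X$ contains no planes and is not covered by lines,
$\mathcal F$ has the expected dimension $1$. Hence its fundamental cycle has
Pl\"ucker degree
\begin{equation}\label{eq:320}
c_1\cdot c_5(\mathrm{Sym}^4U^*)=32c_1^2c_2(3c_1^2+4c_2)=320,
\end{equation}
where $c_i=c_i(U^*)$, so that $c_1^4c_2=2$ and $c_1^2c_2^2=1$.

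For a line $L\subset X$ let $R_L$ be the generic residual cubic. It is a smooth
curve of genus one over $\CC(\PP^2)$ with function field $\CC(X)$, so
$\Aut(R_L)\subset\Bir(X)$.

\begin{remark}\label{r:intersection}
Let $L\ne L'$. An element of $\Aut(R_L)\cap\Aut(R_{L'})$ sends a general point $x$
into $\ang{L,x}\cap\ang{L',x}$. So this group is trivial if the lines are skew. If
they meet at a point $P$, it preserves the fibers of the projection from $P$ and is
finite. If $P$ is a node, it is contained in $\{\id,\tau_P\}$.
\end{remark}

\begin{lemma}\label{l:families}
Let $\Sigma$ be the surface swept out by an irreducible component of
$\mathcal F$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma$ is a quadric, a general line in $\Sigma$ contains no nodes of
$X$, and $\rk\Cl(X)=2$;
\item[(ii)] $\Sigma$ is a cone whose vertex $P$ is a node of $X$, and $\Cl(X)_\QQ$
is spanned by $H$ and the cones in $X$ with vertex $P$.
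\end{itemize}
\end{lemma}
\begin{proof}
The group $\Pic^0(R_L)$ acts faithfully on $R_L$ by translations. By
Remark~\ref{r:intersection}, an element of infinite order in $\Bir(X)$ arises in
this way from at most one line. So $\Pic^0(R_L)$ is a torsion group for a very
general line $L$ of the given component. Therefore $\Cl(X)_\QQ$ is spanned by $H$
and the surfaces that do not dominate $\PP^2$ under the projection from~$L$.

As $X$ contains no planes, such a surface maps onto a curve. The cone with vertex
$L$ over this curve cuts out a Cartier divisor on $X$. A general plane of the cone
meets $X$ in $L$ and a cubic curve. So all components of this divisor, except at
most one, are swept out by lines that meet $L$. Thus $\Cl(X)_\QQ$ is spanned by $H$
and the surfaces swept out by lines that meet $L$. In particular, such surfaces
exist.

Each of them either is a cone with vertex on $L$, or is swept out by lines that meet
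$L$ at a variable point. There are finitely many surfaces swept out by lines in $X$,
and $L$ is general. So in the first case $\Sigma$ is a cone with the same vertex. In
the second case the surface contains $L$ and equals $\Sigma$. Then two lines pass
through a general point of $\Sigma$, so $\Sigma$ is a smooth quadric, and~(i) holds.

Let $\Sigma$ be a cone with vertex $P$. If $P$ is a node, we get~(ii). Otherwise all
cones with vertex $P$ lie in the tangent hyperplane section at $P$, so the
components of this section span $\Cl(X)_\QQ$. Hence the section is reducible. It
contains no planes, so it consists of two quadrics, and~(i) holds.
\end{proof}

\begin{lemma}\label{l:quadric}
In case~\textup{(i)} of Lemma~\ref{l:families}, the lines in $\Sigma$ contribute $4$
to the degree of $\mathcal F$.
\end{lemma}
\begin{proof}
Write $\Sigma=\{x_4=q=0\}$ and $F=x_4c+qq'$. A general line $L\subset\Sigma$
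contains no nodes, so $c|_L$ and $q'|_L$ are coprime. Hence for lines $\ell$ near
$L$ the linear map $(\alpha,\beta)\mapsto\alpha c|_\ell+\beta q'|_\ell$ on pairs of
binary forms of degrees $1$ and $2$ is invertible. So near $L$ the scheme
$\mathcal F$ is defined by $x_4|_\ell=q|_\ell=0$, that is, it coincides with the
scheme of lines on $\Sigma$. The latter has degree
$c_1\cdot c_3(\mathrm{Sym}^2U^*)=4$ in $\mathrm{Gr}(2,4)$.
\end{proof}

\begin{lemma}\label{l:cone}
In case~\textup{(ii)} of Lemma~\ref{l:families}, one has $\rk\Cl(X)=2$, and $X$
contains a cone with vertex $P$ over a smooth rational curve. The lines through $P$
contribute $16$ to the degree of~$\mathcal F$.
\end{lemma}
\begin{proof}
Write $F=w^2q_2+wq_3+q_4$, where $P=(0:0:0:0:1)$ and the $q_i$ are forms in the
first four coordinates. Every line $L\subset X$ through $P$ gives the reflection
$x\mapsto2P-x$ of $R_L$. By countability two different lines give the same element
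of $\Bir(X)$. By Remark~\ref{r:intersection} this element is $\tau_P$. So for such a
line, $P$ is an inflection point of the general residual cubic. The tangent lines to
these cubics at $P$ fill the cone $q_2=0$, and they meet $X$ at $P$ with
multiplicity~$4$. Thus $q_2$ divides $q_3$, and after a change of $w$ we have
$$F=w^2q_2+q_4.$$

The lines through $P$ are parametrized by the curve $\Phi=\{q_2=q_4=0\}$ of bidegree
$(4,4)$ on a smooth quadric. It is reduced, since the line over a singular point of
$\Phi$ contains a singular point of $X$ other than $P$. It is reducible, since the
cone over $\Phi$ has class $2H$ and $\rk\Cl(X)\ge2$. By Lemma~\ref{l:fibrations} the
curve $\Phi$ contains
\begin{itemize}
\item no line, since this would give a plane in $X$;
\item no curve of bidegree $(2,2)$, since then $q_4=qq'+aq_2$ and
$F=q_2(w^2+a)+qq'$;
\item no twisted cubic, since the planes spanned by $P$ and its secants would cut
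out a fibration of $X$ into residual conics.
\end{itemize}
So $\Phi$ has exactly two components, of bidegrees $(1,1)$ and $(3,3)$, or $(1,3)$
and $(3,1)$. This proves the first assertion.

Let us find the multiplicity of $\mathcal F$ along a component of $\Phi$. A line
close to a line through $P$ is parametrized by $(u:w)\mapsto(u\mathbf f+w\mathbf b:w)$,
where $\mathbf f,\mathbf b\in\CC^4$ are normalized by $f_0=1$, $b_0=0$, and
$\mathbf b$ is small. The five equations of $\mathcal F$ are
\begin{gather*}
q_4(\mathbf f)=0,\qquad q_2(\mathbf f)+O(\mathbf b^2)=0,\\
dq_4(\mathbf f)\mathbf b=0,\qquad dq_2(\mathbf f)\mathbf b+O(\mathbf b^3)=0,\\
q_2(\mathbf b)+O(\mathbf b^4)=0.
\end{gather*}
Near a general point of $\Phi$ the first four equations define a smooth surface. On
it $\mathbf b=\varepsilon\mathbf v+O(\varepsilon^2)$, where $\varepsilon$ is a local
equation of $\Phi$ and $\mathbf v$ is a non-zero tangent vector to $\Phi$. A general
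tangent line to $\Phi$ does not lie on the quadric, so $q_2(\mathbf v)\ne0$. Thus the
last equation is $\varepsilon^2=0$ up to a unit, and the contribution is
$2\deg\Phi=16$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Every quadric from case~(i) and every vertex from case~(ii) of
Lemma~\ref{l:families} provides a surface in $X$ whose general hyperplane section is
a smooth rational curve. These surfaces are distinct. On a general hyperplane section
of $X$, which is a smooth K3 surface, they cut out distinct $(-2)$-curves.

The classes of these curves span a space of dimension at most $\rk\Cl(X)=2$. If there
were three of them, one class would be a non-negative combination of the other two,
because all have positive degree. It would then have non-negative square. So there
are at most two such quadrics and vertices altogether. By Lemmas~\ref{l:quadric}
and~\ref{l:cone} the degree of $\mathcal F$ is at most $32$, which
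contradicts~\eqref{eq:320}.
\end{proof}

\end{document}
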